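\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\link}{Link}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\HH}{\widetilde{H}}

\title{Connectivity and universality of $j$-strands of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Conca asked whether the nonzero entries in each row of the Betti table of an edge ideal $I\subset S$ are consecutive. Abedelfatah and Nevo showed that this holds for the $j$-strand when $j\leq 3$ and can fail for every $j\geq 4$. We prove that it holds for all strands, over any field, whenever $S/I$ is Cohen--Macaulay. For the $j$-strand it is enough that $\Proj(S/I)$ satisfies Serre's condition $(S_j)$. Without such a hypothesis, we show that for $j\geq4$ every finite union of sufficiently long intervals is the exact support of a $j$-strand. As an application, the maximal shifts of a Gorenstein edge ideal determine which of its Betti numbers vanish.
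\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and let $I$ be a graded ideal in the standard graded ring $S=K[x_1,\ldots,x_n]$. The \emph{$j$-strand} of $I$ is the row $(\beta_{i,i+j}(I))_{i\geq 0}$ of its Betti table. We record its vanishing pattern in the set
\[\supp_j(I)=\{i\geq 0:\ \beta_{i,i+j}(I)\neq 0\}.\]
A \emph{gap} of the strand is an integer outside $\supp_j(I)$ which lies between two elements of $\supp_j(I)$. The strand is \emph{connected} if it has no gap. The following question is due to Conca, see \cite[Question 1.1]{AN}, and was also raised by Whieldon \cite[Question 7.1(2)]{Wh}.

\begin{question}\label{q:Conca}
Is every strand of a monomial ideal generated in degree $2$ connected?
\end{question}

For $j=2$ this follows from the minimality of the resolution. Abedelfatah and Nevo \cite{AN} proved it for $j=3$, and for each $j\geq4$ they constructed an edge ideal with a gap just before the last entry of the $j$-strand. They used the case $j=3$ to prove instances of the subadditivity of maximal shifts, which has since been established for all monomial ideals by Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW}. Much less is known about the strands with $j\geq 4$. Their connectivity has been verified for several special classes of graphs by Jayanthan and Kumar \cite{JK}.

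We address two problems left open by these results: to find a general hypothesis under which Question~\ref{q:Conca} has a positive answer, and to determine how badly it can fail.

(I)
Our main result is that the Cohen--Macaulay property is such a hypothesis.

\begin{theorem}\label{thm:I}
Over any field, if $I$ is a monomial ideal generated in degree $2$ and $S/I$ is Cohen--Macaulay, then all strands of $I$ are connected.

Moreover, if $I$ is an edge ideal, $j\geq 2$, and the scheme $\Proj(S/I)$ satisfies Serre's condition $(S_j)$, then the $j$-strand of $I$ is connected.
\end{theorem}

This covers all Artinian quadratic monomial quotients, the order complexes of all Cohen--Macaulay posets, and all flag triangulations of manifolds, with or without boundary. Generation in degree $2$ is needed even for Gorenstein rings, as the join of a $3$-cycle and a $6$-cycle shows \cite[Remark 3.1]{AN}.

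Theorem~\ref{thm:I} rests on a nonvanishing theorem which holds for every graph. In \cite[Problem 3.4]{AN} it is asked how the connectivity of the higher strands relates to classical properties of graphs. We relate it to the vertex cover number $\tau$ and the independence number $\alpha$.

\begin{theorem}\label{thm:graph}
Let $G$ be a graph, let $j\geq 2$, and assume that $\supp_j(I(G))$ has an element smaller than $i$. Then $\beta_{i,i+j}(I(G))\neq 0$, provided that $G$ has an induced subgraph $H$ satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $\tau(H)>i$, and $\supp_j(I(H))$ has no element smaller than $i$;
\item[(b)] $\alpha(H)<j$, and $H$ has at least $i+j$ vertices.
\end{enumerate}
\end{theorem}

The theorem of \cite{AN} on the $3$-strand follows at once from (b); see Remark~\ref{rem:AN}. Theorems~\ref{thm:I} and~\ref{thm:graph} are proved in Section~\ref{sec:conn}. In Section~\ref{sec:app} we deduce that in the Gorenstein case the whole vanishing pattern is determined by the maximal shifts $t_i=\max\{k:\beta_{i,k}(S/I)\neq0\}$.

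\begin{corollary}\label{cor:Gor}
Let $I$ be a monomial ideal generated in degree $2$ such that $S/I$ is Gorenstein of projective dimension $p$. Then for $0\leq i\leq p$,
\[\beta_{i,k}(S/I)\neq 0\quad\Longleftrightarrow\quad t_p-t_{p-i}\leq k\leq t_i.\]
\end{corollary}

(II)
For arbitrary edge ideals, we show that from $j=4$ on a strand can have any shape, once it is stretched.

\begin{theorem}\label{thm:II}
For every $j\geq 4$ there is a constant $c_j$ with the following property. Let $A=[a_1,b_1]\cup\dots\cup[a_k,b_k]$ be a union of intervals of integers contained in $[j-2,N]$, and assume that $b_t-a_t\geq c_j\,k\,N^{2/3}$ for all $t$. Then there is a graph $G$ such that $\supp_j(I(G))=A$ over every field.
\end{theorem}

The lower limit $j-2$ is forced by the Taylor resolution. In particular, a single strand can have arbitrarily many components, and every nonempty closed subset of $[0,1]$ is a limit of sets of the form $\frac1N\supp_j(I(G))$. Some stretching is necessary: we also prove that any two gaps $i<i'$ of the $j$-strand satisfy $i'<2j(i+j)^{2j-3}$. Hence the exponent $2/3$ cannot be lowered below $1/(2j-3)$; we do not determine its best value. These results are proved in Section~\ref{sec:disc}.

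\section{Preliminaries}

Let $G$ be a simple graph on $[n]$, with edge ideal $I(G)=(x_ux_v:\{u,v\}\in E(G))$. Then $I(G)$ is the Stanley--Reisner ideal $I_\Delta$ of the complex $\Delta$ of independent sets of $G$. The complexes arising in this way are exactly the \emph{flag} complexes, those in which any set of pairwise adjacent vertices is a face. From now on, the words \emph{adjacent} and \emph{neighbor} refer to the edges of $\Delta$, not to those of $G$.

For $W\subseteq[n]$ let $\Delta[W]$ be the induced subcomplex, and write $\HH_k(W)$ for its reduced homology with coefficients in $K$. We abbreviate $W\cup\{v\}$ and $W\setminus\{v\}$ to $W+v$ and $W-v$. Note that
\[\alpha(G[W])=\dim\Delta[W]+1,\qquad \tau(G[W])=|W|-\dim\Delta[W]-1.\]
We call $W$ a \emph{$d$-carrier} if $\HH_d(W)\neq0$. A cycle of $\Delta[W]$ is \emph{nontrivial in $W$} if it is not a boundary in $\Delta[W]$; otherwise it \emph{bounds in $W$}.

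\begin{theorem}[Hochster, see {\cite[Theorem 8.1.1]{HH}}]\label{thm:Hochster}
For all $i\geq0$ and $j\geq2$,
\[\beta_{i,i+j}(I_\Delta)=\sum_{|W|=i+j}\dim_K\HH_{j-2}(W).\]
\end{theorem}

Thus $i\in\supp_j(I_\Delta)$ if and only if there is a $(j-2)$-carrier with $i+j$ elements.

For a face $\sigma$, let $N(\sigma)$ be the set of vertices outside $\sigma$ which are adjacent to all vertices of $\sigma$; so $N(\emptyset)=[n]$. Since $\Delta$ is flag, links are induced subcomplexes: $\link_\Delta\sigma=\Delta[N(\sigma)]$.

For $v\in W$, the complex $\Delta[W]$ is the union of $\Delta[W-v]$ and the cone with apex $v$ over $\Delta[W\cap N(v)]$. The Mayer--Vietoris sequence of this union contains
\begin{equation}\label{eq:MV}
\HH_d(W\cap N(v))\to\HH_d(W-v)\to\HH_d(W)\to\HH_{d-1}(W\cap N(v)).
\end{equation}
To describe the last map, write a chain $c$ as $v*c_v+c'$, where $c_v$ and $c'$ do not involve $v$. Then $(\partial c)_v=-\partial(c_v)$, and up to sign the last map sends the class of a cycle $z$ to the class of $z_v$.

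\begin{lemma}\label{lem:push}
Let $U\subseteq[n]$, and assume that $\HH_{d-1}(\link_\Delta\sigma)=0$ for every nonempty face $\sigma\subseteq U$. Then $\HH_d([n]\setminus U)\to\HH_d(\Delta)$ is surjective.
\end{lemma}
\begin{proof}
We first show that $\HH_{d-1}(N(\sigma)\setminus U')=0$ for every nonempty face $\sigma\subseteq U$ and every $U'\subseteq U$, by induction on $|U'|$. If $U'$ misses $N(\sigma)$, this is the hypothesis. Otherwise choose $u\in U'\cap N(\sigma)$ and put $U''=U'-u$. By \eqref{eq:MV} the sequence
\[\HH_{d-1}(N(\sigma+u)\setminus U'')\to\HH_{d-1}(N(\sigma)\setminus U')\to\HH_{d-1}(N(\sigma)\setminus U'')\]
is exact, and its outer terms vanish by induction.

Now delete the vertices of $U$ from $[n]$ one at a time. At each step the last term of \eqref{eq:MV} is zero, by the case $|\sigma|=1$ of what we have just shown.
\end{proof}

We will use three known results. The first extends Reisner's criterion; see \cite{Terai, MT}.

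\begin{theorem}\label{thm:Serre}
Let $\ell\geq2$. The ring $S/I_\Delta$ satisfies $(S_\ell)$ if and only if $\HH_k(\link_\Delta\sigma)=0$ for all faces $\sigma$ and all $k<\min\{\ell-1,\dim\link_\Delta\sigma\}$.
\end{theorem}

\begin{theorem}[Meshulam \cite{Me}]\label{thm:Mesh}
If $\HH_k(\Delta)\neq0$, then $G$ has a totally dominating set with at most $2k+2$ elements. In particular, $n$ is at most $2k+2$ times the maximal degree of $G$.
\end{theorem}

\begin{lemma}[Fern\'andez-Ramos and Gimenez {\cite[Theorem 2.1]{FG}}]\label{lem:FG}
If $I$ is an edge ideal and $\beta_{i+1,k+2}(S/I)\neq0$, then $\beta_{i,k}(S/I)\neq 0$ or $\beta_{i,k+1}(S/I)\neq0$.
\end{lemma}

\section{Strand connectivity}\label{sec:conn}

Throughout this section we fix a flag complex $\Delta$ on $[n]$ and an integer $d\geq0$, and \emph{carrier} means $d$-carrier. We also fix an integer $m$ such that
\begin{equation}\label{eq:gap}
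\text{no carrier has exactly $m$ elements.}
\end{equation}
Every carrier $W$ is then of one of two \emph{types}: it is \emph{small} if $|W|<m$ and \emph{large} if $|W|>m$.

\begin{lemma}\label{lem:type}
Let $W\subseteq W'$, and let $z$ be a $d$-cycle which is nontrivial in $W$.
\begin{enumerate}
\item[(a)] If $z$ is nontrivial in $W'$, then $W$ and $W'$ have the same type.
\item[(b)] If $z$ bounds in $W'$, then there is $v\in W'\setminus W$ such that $W'\cap N(v)$ contains a carrier of the same type as $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every set between $W$ and $W'$ is a carrier, so none of these sets has $m$ elements.

(b) Adding the vertices of $W'\setminus W$ one at a time, we find $W\subseteq D\subset W'$ and $v\in W'\setminus D$ such that $z$ is nontrivial in $D$ and bounds in $D+v$. By \eqref{eq:MV}, $z$ is homologous in $\Delta[D]$ to a cycle $z'$ of $\Delta[D\cap N(v)]$. This cycle is nontrivial in $D$, hence also in $D\cap N(v)$. Applying (a) to $z$ and to $z'$ shows that $W$, $D$ and $D\cap N(v)$ have the same type.
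\end{proof}

The next lemma says that a cycle which can be filled in two nonadjacent ways produces a small carrier avoiding a given vertex.

\begin{lemma}\label{lem:exchange}
Let $W$ be a small carrier, let $z$ be a $d$-cycle which is nontrivial in $W$, and let $y\in W$ be such that $W-y$ is not a carrier. Let $u,v\notin W$ be distinct nonadjacent vertices such that $z$ bounds both in $W+u$ and in $W+v$. Then $(W-y)\cup\{u,v\}$ contains a small carrier.
\end{lemma}
\begin{proof}
Put $L=W\cap N(y)$. Since $\HH_d(W-y)=0$, the sequence \eqref{eq:MV} shows that the $(d-1)$-cycle $z_y$ is nontrivial in $L$. Write $z=\partial c$ for a chain $c$ of $\Delta[W+u]$. Then $z_y=-\partial(c_y)$ bounds in $(W+u)\cap N(y)$. Hence $u\in N(y)$, and $z_y$ bounds in $L+u$. Likewise $z_y$ bounds in $L+v$.

As $u$ and $v$ are not adjacent, $\Delta[L+u+v]$ is the union of $\Delta[L+u]$ and $\Delta[L+v]$, which meet in $\Delta[L]$. In the Mayer--Vietoris sequence
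\[\HH_d(L+u+v)\to\HH_{d-1}(L)\to\HH_{d-1}(L+u)\oplus\HH_{d-1}(L+v)\]
the second map kills the nonzero class of $z_y$. So $L+u+v$ is a carrier. It has at most $|W|+1\leq m$ elements, so it is small by \eqref{eq:gap}.
\end{proof}

We now prove the topological form of Theorem~\ref{thm:graph}.

\begin{theorem}\label{thm:key}
Assume that $\Delta$ has a small carrier, and let $B\subseteq[n]$.
\begin{enumerate}
\item[(a)] If $B$ contains no small carrier, then $|B|-\dim\Delta[B]+d<m$.
\item[(b)] If $\dim\Delta[B]\leq d$, then $|B|<m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Steps 1--4 prove (a), and Step 5 proves (b).

Step 1: Choose $Y\subseteq[n]\setminus B$, minimal under inclusion, such that $X=B\cup Y$ contains a small carrier. Then $Y\neq\emptyset$, and
\begin{equation}\label{eq:Y}
\text{every small carrier contained in $X$ contains $Y$.}
\end{equation}

Step 2: Choose a face $\sigma\subseteq B$, maximal under inclusion, such that $X\cap N(\sigma)$ contains a small carrier; the empty face has this property. Let $A\subseteq X\cap N(\sigma)$ be a small carrier, and let $z$ be a $d$-cycle which is nontrivial in $A$. We claim that $z$ is nontrivial in $X\cap N(\sigma)$.

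Otherwise, Lemma~\ref{lem:type}(b) gives a vertex $v\in (X\cap N(\sigma))\setminus A$ such that $X\cap N(\sigma+v)$ contains a small carrier. By \eqref{eq:Y} we have $Y\subseteq A$, so $v\in B$. This contradicts the maximality of $\sigma$.

Step 3: We claim that $z$ is nontrivial in $X\setminus\sigma$.

Otherwise, by Step 2 there are a set $W$ with $X\cap N(\sigma)\subseteq W\subset X\setminus\sigma$ and a vertex $v\in X\setminus(\sigma\cup W)$ such that $z$ is nontrivial in $W$ and bounds in $W+v$. By Lemma~\ref{lem:type}(a), $W$ is a small carrier. Since $v\notin\sigma\cup N(\sigma)$, some $u\in\sigma$ is not adjacent to $v$. The vertex $u$ is adjacent to all of $A$, so $z=\partial(u*z)$ bounds in $W+u$.

Pick $y\in Y$. By \eqref{eq:Y}, we have $y\in W$, and $W-y$ is not a carrier. Now Lemma~\ref{lem:exchange} gives a small carrier contained in $X-y$, which contradicts \eqref{eq:Y}.

Step 4: By Step 3 and Lemma~\ref{lem:type}(a),
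\[|B|+|Y|-|\sigma|=|X\setminus\sigma|<m.\]
Let $F$ be a $d$-face occurring in $z$. As $F\subseteq N(\sigma)$, the disjoint union of $F\cap B$ and $\sigma$ is a face of $\Delta[B]$. Hence $|F\cap B|\leq\dim\Delta[B]+1-|\sigma|$, and therefore
\[|Y|\geq|F\setminus B|\geq d-\dim\Delta[B]+|\sigma|.\]
The two displayed inequalities give (a).

Step 5: Assume that $\dim\Delta[B]\leq d$. If $B$ contains no small carrier, then $|B|<m$ by (a). If $B$ contains a small carrier $A$, then a $d$-cycle which is nontrivial in $A$ is nontrivial in $B$, as $\Delta[B]$ has no $(d+1)$-faces. So $|B|<m$ by Lemma~\ref{lem:type}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Suppose that $\beta_{i,i+j}(I(G))=0$, and put $d=j-2$ and $m=i+j$. By Theorem~\ref{thm:Hochster}, condition \eqref{eq:gap} holds and there is a small carrier. Let $B$ be the vertex set of $H$. In case (a), $B$ contains no small carrier, so Theorem~\ref{thm:key}(a) gives $\tau(H)+j-1<i+j$. In case (b) we have $\dim\Delta[B]\leq d$, so Theorem~\ref{thm:key}(b) gives $|B|<i+j$. Both conclusions contradict the assumptions on $H$.
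\end{proof}

\begin{remark}\label{rem:AN}
This recovers the connectivity of the $3$-strand of every edge ideal \cite[Theorem 3.3]{AN}. Indeed, let $d=1$ and let $W$ be a large carrier. As in \cite{AN}, splitting cycles along chords gives an induced cycle which is nontrivial in $W$. Its vertex set $B$ is a large carrier by Lemma~\ref{lem:type}(a), and $\dim\Delta[B]=1$. By Theorem~\ref{thm:key}(b) there is no small carrier.
\end{remark}

For $d\geq2$ a minimal carrier need not have dimension $d$. Serre's condition lets us find carriers of dimension $d$ among the links instead.

\begin{theorem}\label{thm:links}
Assume that for every nonempty face $\sigma$ of $\Delta$,
\begin{equation}\label{eq:links}
\HH_k(\link_\Delta\sigma)=0\quad\text{whenever $k\in\{d-1,d\}$ and $k<\dim\link_\Delta\sigma$.}
\end{equation}
Then $\Delta$ does not have both a small and a large carrier.
\end{theorem}
\begin{proof}
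Suppose that it has both. Then $n>m$.

Step 1: Let $z$ be a $d$-cycle which is nontrivial in $W$ and bounds in $[n]$. We claim that there is a carrier $B$ of the same type as $W$ with $\dim\Delta[B]=d$.

Choose a face $\sigma$, maximal under inclusion, such that $N(\sigma)$ contains a carrier $W_0$ of the same type as $W$. By Lemma~\ref{lem:type}(b), applied to $W\subseteq[n]$, the face $\sigma$ is nonempty. Let $z_0$ be a $d$-cycle which is nontrivial in $W_0$. By Lemma~\ref{lem:type}(b) and the maximality of $\sigma$, it is nontrivial in $N(\sigma)$. So $B=N(\sigma)$ is a carrier of the same type as $W$, by Lemma~\ref{lem:type}(a). Since $\Delta[B]=\link_\Delta\sigma$ has nonzero $d$-th homology, \eqref{eq:links} gives $\dim\Delta[B]=d$.

Step 2: We claim that $\HH_d(\Delta)\neq0$. Otherwise Step 1 applies to a large carrier, and gives a set $B$ with $|B|>m$ and $\dim\Delta[B]=d$. This contradicts Theorem~\ref{thm:key}(b).

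Step 3: We claim that there is a $d$-face $F$ with $|[n]\setminus N(F)|<m$.

A $d$-cycle which is nontrivial in a small carrier bounds in $[n]$, by Lemma~\ref{lem:type}(a). So Step 1 gives a small carrier $A$ with $\dim\Delta[A]=d$. Let $z$ be a nonzero $d$-cycle of $\Delta[A]$, and let $F$ be a $d$-face occurring in $z$. Then $A$ is disjoint from $N(F)$, and $F$ is a maximal face of $\Delta[[n]\setminus N(F)]$. Hence $z$ is nontrivial in $[n]\setminus N(F)$, and the claim follows from Lemma~\ref{lem:type}(a).

Step 4: Put $U=N(F)$. For every nonempty face $\sigma\subseteq U$ we have $F\in\link_\Delta\sigma$. So this link has dimension at least $d$, and $\HH_{d-1}(\link_\Delta\sigma)=0$ by \eqref{eq:links}. By Lemma~\ref{lem:push} and Step 2, some $d$-cycle of $\Delta[[n]\setminus U]$ is nontrivial in $[n]$. As $|[n]\setminus U|<m<n$, this contradicts Lemma~\ref{lem:type}(a).
\end{proof}

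\begin{proof}[Proof of Theorem~\ref{thm:I}]
Let $I=I_\Delta$ be an edge ideal such that $\Proj(S/I)$ satisfies $(S_j)$. The affine chart $x_v\neq0$ of this scheme is the spectrum of the Stanley--Reisner ring of $\link_\Delta v$. Applying Theorem~\ref{thm:Serre} to the vertex links gives \eqref{eq:links} for $d=j-2$. If $i$ were a gap of the $j$-strand, then $m=i+j$ would satisfy \eqref{eq:gap} and there would be carriers of both types, contrary to Theorem~\ref{thm:links}. This proves the second assertion.

The first assertion follows by polarization, which turns a quadratic monomial ideal into an edge ideal and preserves both the graded Betti numbers and the Cohen--Macaulay property \cite[Corollary 1.6.3]{HH}.
\end{proof}

\begin{remark}
For $j\geq3$, every interval $[a,b]$ with $a\geq j-2$ is the support of the $j$-strand of a Cohen--Macaulay edge ideal. To obtain $\Delta$, attach $b-a$ pendant edges to a cycle of length $a-j+6$, and suspend $j-3$ times. The $(j-2)$-carriers are the sets containing the cycle and all the suspension vertices.
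\end{remark}

\section{Disconnected strands}\label{sec:disc}

We first construct complexes which have a single carrier and in which almost all vertices lie in one face. Gluing them along these large faces will then cost few extra vertices.

\begin{lemma}\label{lem:block}
Let $d\geq2$ and $s\geq2d+2$. There is a flag complex $\Gamma$ with $s$ vertices, and a partition $V\sqcup Z$ of its vertex set, such that
\begin{enumerate}
\item[(a)] $V$ is a face of $\Gamma$, possibly empty, and $|Z|\leq56s^{2/3}+2d$;
\item[(b)] over every field, the only $d$-carrier of $\Gamma$ is $V\cup Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Step 1: We reduce to $d=2$. Suppose that $\Gamma$ satisfies (b). Then it has no $(d+1)$-carrier, because by \eqref{eq:MV} a minimal one would properly contain a $d$-carrier. Hence the only $(d+1)$-carrier of the suspension of $\Gamma$ is its whole vertex set. Put the two new vertices in $Z$. It is therefore enough to treat $d=2$ and $s\geq 6$, with the bound $|Z|\leq56s^{2/3}$.

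Let $u=\lceil s^{1/3}\rceil$, so that $14u^2\leq56s^{2/3}$. If $s<14u^2$, let $\Gamma$ be the suspension of an $(s-2)$-cycle and let $V=\emptyset$. So assume that $s\geq14u^2$; then $u\geq14$. Let $Z$ be a set with $q=7u^2$ elements, and put $M=s-q\geq q$.

Step 2: We construct a sequence $z_1,\ldots,z_M$ in which every element of $Z$ occurs, with the following properties. The $2M-3$ pairs $z_iz_{i+1}$ and $z_iz_{i+2}$ are distinct edges of a simple graph on $Z$, and the only triangles formed by these edges are $T_i=\{z_i,z_{i+1},z_{i+2}\}$ for $1\leq i\leq M-2$.

Let $z_1,\ldots,z_q$ list $Z$. Given $z_1,\ldots,z_i$ with $q\leq i<M$, consider the graph built so far. Choose for $z_{i+1}$ a vertex of degree less than $u$ whose distance from each of $z_{i-1},z_i$ is at least $3$. The two edges joining it to $z_{i-1}$ and $z_i$ are then new, and $T_{i-1}$ is the only new triangle.

We check that such a vertex exists. Each occurrence of a vertex in the sequence contributes at most $4$ to its degree, so all degrees stay at most $u+3$. There are fewer than $2u^3$ edges, so fewer than $4u^2$ vertices have degree at least $u$. The number of excluded vertices is therefore less than
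\[4u^2+2\bigl(1+(u+3)^2\bigr)=6u^2+12u+20\leq q.\]

Step 3: Let $T$ be the flag complex of this graph. For $2\leq i\leq M-2$, the edge $z_iz_{i+1}$ lies in exactly two triangles, $T_{i-1}$ and $T_i$. Each of the other $M$ edges lies in exactly one triangle; call these edges \emph{outer}. Every triangle has an outer edge, so $\dim T=2$. Over any field, the $2$-chains whose boundary is supported on the outer edges are the multiples of a single chain $c=\sum_i\pm T_i$. The chain $c$ involves every vertex of $Z$, and $\partial c$ involves every outer edge.

Let $V$ consist of one new vertex $v_e$ for each outer edge $e$. Join $v_e$ to the two ends of $e$ and to all other vertices of $V$. Let $\Gamma$ be the resulting flag complex, which has $q+M=s$ vertices and satisfies (a).

Step 4: We prove (b). Let $V'\subseteq V$ and $Z'\subseteq Z$. We claim that $\HH_2(V'\cup Z')$ is isomorphic to the space of $2$-chains of $T[Z']$ whose boundary is supported on the edges $e$ with $v_e\in V'$.

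This is clear if $V'=\emptyset$. Otherwise, let $\Lambda$ be the union of the closed stars in $\Gamma[V'\cup Z']$ of the vertices of $V'$. Since $\Gamma$ is flag and $V'$ is a face, all intersections of these stars are cones. So $\Lambda$ is contractible by the nerve theorem, and
\[\HH_2(V'\cup Z')\cong H_2(\Gamma[V'\cup Z'],\Lambda)\cong H_2(T[Z'],T[Z']\cap\Lambda).\]
Here $T[Z']\cap\Lambda$ is a graph whose edges are the $e\subseteq Z'$ with $v_e\in V'$, which proves the claim. By Step 3, this space is nonzero exactly when $Z'=Z$ and $V'=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Put $d=j-2$. For each $t$, let $\Gamma_t$ be a complex as in Lemma~\ref{lem:block} with $a_t+j\geq2d+2$ vertices, partitioned as $V_t\sqcup Z_t$. Take the sets $Z_t$ pairwise disjoint, and let $Z$ be their union. For a suitable constant $c_j$,
\[|Z|\leq k\bigl(56(N+j)^{2/3}+2d\bigr)\leq c_j\,k\,N^{2/3}\leq b_t-a_t.\]
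Hence $b_t+j-|Z|\geq|V_t|$. Let $V$ be a set with $N+j$ elements, disjoint from $Z$. Identify each $V_t$ with a subset of $V$, and choose sets
\[V_t\subseteq V_t^+\subseteq V\qquad\text{with}\qquad|V_t^+|=b_t+j-|Z|.\]
Let $\Delta$ be the flag complex on $V\cup Z$ whose edges are the pairs in $V$, the edges of the $\Gamma_t$, and, for each $t$, all pairs joining $Z_t$ to $V\setminus V_t^+$. Then $\Delta[V_t\cup Z_t]=\Gamma_t$.

Let $W\subseteq V\cup Z$, and put $W_t=W\cap(V\cup Z_t)$. No edge joins two different sets $Z_t$. So $\Delta[W]$ is obtained by gluing the complexes $\Delta[W_t]$ along the simplex $W\cap V$, which may be empty. As $d\geq2$, it follows that
\[\HH_d(W)\cong\bigoplus_t\HH_d(W_t).\]
If $W\cap V\not\subseteq V_t^+$, then $\Delta[W_t]$ is a cone. Otherwise, $\Delta[W_t]$ is obtained by gluing the simplex $W\cap V$ to $\Gamma_t[W\cap(V_t\cup Z_t)]$ along the face $W\cap V_t$, and this does not change $\HH_d$.

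By Lemma~\ref{lem:block}(b), $W$ is therefore a $d$-carrier if and only if for some $t$,
\[V_t\cup Z_t\subseteq W\subseteq V_t^+\cup Z.\]
For a given $t$, the sizes of these sets fill the interval $[a_t+j,b_t+j]$. By Theorem~\ref{thm:Hochster}, $\supp_j(I_\Delta)=A$.
\end{proof}

Next we show that the gaps of a strand cannot be arbitrarily far apart.

\begin{proposition}\label{prop:poly}
Let $j\geq4$. If $i<i'$ are gaps of the $j$-strand of an edge ideal, then $i'<2j(i+j)^{2j-3}$.
\end{proposition}
\begin{proof}
Use the notation of Section~\ref{sec:conn}, with $d=j-2$ and $m=i+j$. Let $A$ be a small carrier which is minimal under inclusion, and let $z$ be a $d$-cycle which is nontrivial in $A$. For $a\in A$, the cycle $z_a$ is nontrivial in $A\cap N(a)$ by \eqref{eq:MV}. Adding non-neighbors of $a$ to $A$ does not change the link of $a$, so $z$ is nontrivial in $A\cup([n]\setminus N(a))$. By Lemma~\ref{lem:type}(a), this set has fewer than $m$ elements. Thus
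\[Z=\bigcup_{a\in A}\bigl([n]\setminus N(a)\bigr)\]
contains $A$ and satisfies $|Z|<m^2$, and every vertex outside $Z$ is adjacent to all of $A$.

Fix $a\in A$ and put $A'=A\cap N(a)$, so that $\HH_{d-1}(A')\neq0$ and $|A'|\leq m-2$. Suppose that $G[[n]\setminus Z]$ has a vertex of degree at least $m$. Then there is a set $D\subseteq[n]\setminus Z$ with $m-|A'|$ elements such that $\Delta[D]$ is disconnected. The join $\Delta[A'\cup D]=\Delta[A']*\Delta[D]$ has nonzero $d$-th homology, contrary to \eqref{eq:gap}. So all degrees in $G[[n]\setminus Z]$ are less than $m$. By Theorem~\ref{thm:Mesh},
\begin{equation}\label{eq:size}
|L|\leq2dm\quad\text{if $L\subseteq[n]\setminus Z$ and $\HH_k(L)\neq0$ for some $k\leq d-1$.}
\end{equation}

Let $W$ be a carrier of least size among those with $|W|>i'+j$. For a face $\sigma\subseteq Z$ put $L_\sigma=(W\cap N(\sigma))\setminus Z$. Let $w\in W\setminus Z$. As $W-w$ is not a carrier, \eqref{eq:MV} gives $\HH_{d-1}(W\cap N(w))\neq0$.

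Filter the augmented chain complex of $\Delta[W\cap N(w)]$ by the number of vertices which a face has in $Z$. The associated graded complex is the direct sum, over the faces $\sigma\subseteq W\cap N(w)\cap Z$, of the augmented chain complexes of $\Delta[L_\sigma\cap N(w)]$ shifted by $|\sigma|$. So $\HH_{d-1-|\sigma|}(L_\sigma\cap N(w))\neq0$ for one such $\sigma$. For this face we have $|\sigma|\leq d$ and $w\in L_\sigma$, and \eqref{eq:size} together with the degree bound gives $|L_\sigma|\leq(2d+1)m$.

There are at most $(|Z|+1)^d\leq m^{2d}$ subsets of $Z$ with at most $d$ elements. Hence
\[i'<|W|\leq m^2+(2d+1)m^{2d+1}\leq2j\,m^{2j-3}.\qedhere\]
\end{proof}

\section{Application to the maximal shifts}\label{sec:app}

For Gorenstein rings, the connectivity of the rows of the Betti table implies that of the columns.

\begin{proof}[Proof of Corollary~\ref{cor:Gor}]
The minimal resolution of $S/I$ is self-dual, so
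\begin{equation}\label{eq:dual}
\beta_{i,k}(S/I)=\beta_{p-i,\,t_p-k}(S/I).
\end{equation}
Put $\rho=t_p-p$ and $R_r=\{i:\beta_{i,i+r}(S/I)\neq0\}$. Then $R_0=\{0\}$, and by \eqref{eq:dual} we have $R_\rho=\{p\}$ and $R_r=\emptyset$ for $r>\rho$. For $r\geq1$, the set $R_r$ is a translate of $\supp_{r+1}(I)$, so it has no gap by Theorem~\ref{thm:I}.

Lemma~\ref{lem:FG} applies to $I$ by polarization. It shows that if $a$ is the least element of $R_{r+1}$, where $r\geq 0$, then $a-1\in R_r$. Hence $R_0,\ldots,R_\rho$ are nonempty intervals $R_r=[a_r,b_r]$, with $a_0<a_1<\dots<a_\rho$. By \eqref{eq:dual} we have $b_r=p-a_{\rho-r}$, so also $b_0<b_1<\dots<b_\rho$.

It follows that for each $i$ the set $\{r:a_r\leq i\leq b_r\}$ is an interval. Thus $\{k:\beta_{i,k}(S/I)\neq0\}$ is an interval. Its largest element is $t_i$, and by \eqref{eq:dual} its least element is $t_p-t_{p-i}$.
\end{proof}

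We do not know how far the hypotheses of Theorem~\ref{thm:I} can be relaxed.

\begin{problem}
For $j\geq4$, find the least $\ell$ such that the $j$-strand is connected for every edge ideal $I$ for which $S/I$ satisfies $(S_\ell)$. By the results above, $2\leq\ell\leq j$.
\end{problem}

\begin{question}
Are all strands connected for the defining ideal of every Cohen--Macaulay Koszul algebra?
\end{question}

\end{document}
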